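\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\RR}{\mathbb{R}} \nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\vp}{\varphi}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\SU}{\mathrm{SU}} \nc{\Spe}{\mathrm{Sp}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}}
\nc{\Ricci}{\operatorname{Ric}} \nc{\ricci}{\operatorname{Rc}}
\nc{\scalar}{\operatorname{Sc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

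\title[Einstein metrics on aligned spaces]{A short proof of the Lauret--Will theorem on Einstein metrics on aligned homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an aligned homogeneous space $M=G_1\times G_2/K$, Lauret and Will determined when a natural three-parameter family of invariant metrics contains an Einstein metric, and showed that such a metric is unstable. We give a short and self-contained proof of their theorem. In suitable variables, the structural conditions can be read off from the Ricci operator and the Einstein metrics become intersection points of two conics. Instability follows from one second derivative and the Cauchy--Schwarz inequality. The proof also shows that the family never contains more than two Einstein metrics up to scaling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

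No general criterion is known to decide whether a compact homogeneous space $G/K$ carries a $G$-invariant Einstein metric. The variational theorems in \cite{WZ86,BWZ,Bhm,Grv} give sufficient conditions in terms of the subalgebras between $\kg$ and $\ggo$ (see \cite{BK} for a survey). When they do not apply, one has to look at the Einstein equations themselves. For two isotropy summands and non-maximal $K$, these reduce to a quadratic equation (see \cite{WZ86}).

Lauret and Will obtained in \cite{Es2} a result of the same kind for the spaces $M=G_1\times G_2/K$, with $G_1,G_2$ compact and simple, which are {\it aligned}. This means that there are $c_1,c_2>0$ such that the Killing forms satisfy
$$
\kil_\ggo(Z,Z)=c_1\kil_{\ggo_1}(Z_1,Z_1)=c_2\kil_{\ggo_2}(Z_2,Z_2),\qquad\forall Z=(Z_1,Z_2)\in\kg.
$$
The isotropy representation then splits as $\pg_1\oplus\pg_2\oplus\pg_3$, where $\pg_3\simeq\kg$ and, for $i=1,2$, $\pg_i$ is the isotropy representation of $G_i/\pi_i(K)$, with Casimir operator $\cas_{\chi_i}$. We write $g=(x_1,x_2,x_3)$ for the metric equal to $-x_i\kil_\ggo$ on $\pg_i$, the three summands being orthogonal. The dimensions $n_1=\dim\pg_1$, $n_2=\dim\pg_2$ and $d=\dim K$ are always assumed to be positive (see Remark \ref{deg}).

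The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}\label{main}\cite[Theorem 1.1]{Es2}
Let $M=G_1\times G_2/K$ be aligned. If some metric $g=(x_1,x_2,x_3)$ is Einstein, then for $i=1,2$,
\begin{equation}\label{struct}
\cas_{\chi_i}=\kappa_iI_{\pg_i},\quad\kappa_i>0,\qquad
\kil_{\pi_i(\kg)}=a_i\kil_{\ggo_i}|_{\pi_i(\kg)},\quad 0\leq a_i<1.
\end{equation}
In particular, the standard metric on each $G_i/\pi_i(K)$ is Einstein. Whenever \eqref{struct} holds, $\kappa_i=\tfrac{d(1-a_i)}{n_i}$ and one of the following occurs:
\begin{enumerate}[{\rm (i)}]
\item $K$ is abelian, and up to scaling exactly one metric $(x_1,x_2,x_3)$ is Einstein.
\item $K$ is semisimple, $a_1,a_2>0$, $c_1=\tfrac{a_1+a_2}{a_2}$, $c_2=\tfrac{a_1+a_2}{a_1}$, and the Einstein metrics $(x_1,x_2,x_3)$, up to scaling, are in bijection with the distinct real roots of a quartic polynomial determined by $n_1,n_2,d,a_1,a_2$.
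\end{enumerate}
All these Einstein metrics are unstable critical points of the scalar curvature functional.
\end{theorem}

The case $M=H\times H/\Delta K$ had been settled in \cite{HHK}, and larger families of metrics are studied in \cite{Rical}. The only previous proof of Theorem \ref{main} that we know of is the original one. It takes the Ricci curvature from \cite{BRF}, normalizes $x_3=1$, and eliminates $x_1$, obtaining a cubic in a square root in case (i) and a quartic in case (ii). An estimate of D'Atri and Ziller \cite{DZ} is used to locate the roots of the quartic. Instability is studied through the structural constants of $M$ and the Hessian formula of \cite{stab}.

We work instead with the variables
$$
u_1=\frac{x_3}{c_2x_1},\qquad u_2=\frac{x_3}{c_1x_2},
$$
and keep the Einstein constant as an unknown. The Ricci operator becomes quadratic in $u_1,u_2$ and symmetric in the two factors (Proposition \ref{ric}), with the following consequences.
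\begin{enumerate}[{\small $\bullet$}]
\item Conditions \eqref{struct} follow once $u_i=1$ and $u_1^2+u_2^2=1$ are ruled out, which takes two lines in each case.
\item For $K$ abelian, the problem is to find where a strictly increasing function equals $1$.
\item For $K$ semisimple, $u_1$ is a polynomial in $u_2$ and every real solution is automatically positive. No radicals or root estimates are needed. The resulting quartic is that of \cite{Es2}, up to inverting and rescaling the variable.
\item Instability is seen along one explicit curve of metrics. The inequality required is weaker than the one quoted from \cite{DZ}, and it follows from Cauchy--Schwarz (Lemma \ref{CS}).
\end{enumerate}
The proof uses only the standard formulas for the Levi-Civita connection and the Ricci tensor of a homogeneous metric. It also gives that there are at most two Einstein metrics in case (ii) (Corollary \ref{two}), as was found in \cite[\S5]{Es2}, by computer calculation, for the spaces with three inequivalent irreducible summands.

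Several ingredients are not new. Proposition \ref{ric} is a rewriting of a case of \cite[Proposition 3.2]{BRF}, which we prove directly. The $u_i$ play the role of the parameter in the canonical variation of a submersion (see \cite{Jns}, \cite[9.70]{Bss} and, in this setting, \cite{HHK}). Treating the base factors separately for a fixed Einstein constant is familiar from the work of Wang and Ziller on torus bundles \cite{WZ90}. The tensor used in Lemma \ref{CS} is, up to sign, the curvature of the canonical connection, whose relation to Casimir operators is classical (cf.\ \cite{Kst}).

\section{Aligned homogeneous spaces}\label{preli}

In this section, we fix the notation and compute the Ricci curvature. We refer to \cite{H3,Es2} for examples and for the topological meaning of the aligned condition.

\subsection{Definition}
Let $G=G_1\times G_2$ with $G_1,G_2$ compact, connected and simple, and let $K\subset G$ be a closed subgroup. The words abelian and semisimple refer to its Lie algebra $\kg$. We endow $\ggo=\ggo_1\oplus\ggo_2$ with the inner product $\la\cdot,\cdot\ra:=-\kil_\ggo$ and write $Z_i=\pi_i(Z)$ for the projection of $Z$ on $\ggo_i$. In terms of $s_i:=1/c_i$, the aligned condition reads
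$$
|Z_i|^2=s_i|Z|^2,\qquad\forall Z\in\kg,\quad i=1,2.
$$
Thus $s_1+s_2=1$ and $\pi_i:\kg\to\pi_i(\kg)$ is an isomorphism of Lie algebras. We define a symmetric operator $\Lambda\geq0$ on $\kg$ by $\la\Lambda Z,W\ra=-\kil_\kg(Z,W)$.

\subsection{Reductive decomposition}
For $i=1,2$, let $\pg_i$ be the orthogonal complement of $\pi_i(\kg)$ in $\ggo_i$. The map
$$
Z\longmapsto\overline{Z}:=\sqrt{s_2/s_1}\,Z_1-\sqrt{s_1/s_2}\,Z_2
$$
is a $K$-equivariant isometry from $\kg$ onto the orthogonal complement $\pg_3$ of $\kg$ in the subalgebra $\pi_1(\kg)\oplus\pi_2(\kg)$. Hence
$$
\ggo=\pg_0\oplus\pg_1\oplus\pg_2\oplus\pg_3,\qquad\pg_0:=\kg,
$$
is an orthogonal decomposition, and $\pg:=\pg_1\oplus\pg_2\oplus\pg_3$ is identified with the tangent space of $M$ at the origin. If $\{Z^\alpha\}$ is an orthonormal basis of $\kg$, then $\{Z^\alpha_i/\sqrt{s_i}\}$ is one of $\pi_i(\kg)$, so the Casimir operator of $G_i/\pi_i(K)$ is
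$$
\cas_{\chi_i}=-\tfrac{1}{s_i}\sum_\alpha(\ad Z^\alpha|_{\pg_i})^2.
$$
Comparing the Killing forms of $\ggo_i$ and $\pi_i(\kg)\simeq\kg$ gives
\begin{equation}\label{index}
\|\ad Z|_{\pg_i}\|^2=\la(s_iI-\Lambda)Z,Z\ra,\qquad\forall Z\in\kg,\quad i=1,2,
\end{equation}
where $\|A\|^2=\tr AA^t$. The elements of $\pi_i(\kg)$ commuting with $\pg_i\neq0$ form a proper ideal of the simple Lie algebra $\ggo_i$, which must be zero. Therefore
\begin{equation}\label{pos}
s_iI-\Lambda>0,\qquad\tr\cas_{\chi_i}=\tr(I-\Lambda/s_i)>0.
\end{equation}

\subsection{Ricci curvature}
For a metric $g=(x_1,x_2,x_3)$ we set
$$
u_1:=\frac{s_2x_3}{x_1},\qquad u_2:=\frac{s_1x_3}{x_2}.
$$
These metrics, up to scaling, are parametrized by the pairs $u_1,u_2>0$.

\begin{proposition}\label{ric}
One has $\cas_{\chi_i}\leq\unm I$. The Ricci operator of $g$ preserves $\pg_1$, $\pg_2$ and $\pg_3\simeq\kg$, and
\begin{align}
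4s_1s_2x_3\Ricci(g)|_{\pg_i}&=s_iu_i\big(I+2(1-u_i)\cas_{\chi_i}\big),\qquad i=1,2,\label{R1}\\
4s_1s_2x_3\Ricci(g)|_{\pg_3}&=\Lambda+u_1^2(s_1I-\Lambda)+u_2^2(s_2I-\Lambda).\label{R3}
\end{align}
\end{proposition}

\begin{proof}
For $0\leq k,l\leq3$, let
$$
S_{kl}(X,Y)=S_{lk}(X,Y):=\sum_{e,e'}\la[X,e],e'\ra\la[Y,e],e'\ra,
$$
where $e$ and $e'$ run over orthonormal bases of $\pg_k$ and $\pg_l$, respectively. By the definition of the Killing form,
\begin{equation}\label{sum}
\sum_{k,l=0}^3S_{kl}(X,Y)=\la X,Y\ra.
\end{equation}
For $X\in\pg_i$ and $Y\in\pg_j$, $1\leq i,j\leq 3$, the usual formula \cite[7.38]{Bss} for the Ricci tensor of a compact homogeneous space reads
\begin{equation}\label{besse}
\ricci(g)(X,Y)=\unm\la X,Y\ra+\sum_{k,l=1}^3\Big(\frac{x_ix_j}{4x_kx_l}-\frac{x_l}{2x_k}\Big)S_{kl}(X,Y).
\end{equation}
Up to transposition, the only blocks $(k,l)$ of $\ad X$ which can be nonzero are
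$$
(i,i),(i,0),(i,3)\quad\mbox{if }X\in\pg_i,\ i=1,2;\qquad
(1,1),(2,2),(3,3),(0,3)\quad\mbox{if }X\in\pg_3.
$$
So if $i\neq j$, at most one term in \eqref{sum} can be nonzero. That term then vanishes as well, and $\ricci(g)(\pg_i,\pg_j)=0$.

Let $X=Y\in\pg_1$ be a unit vector and $\gamma:=\la\cas_{\chi_1}X,X\ra$. Using the bases $\{Z^\alpha\}$ and $\{\overline{Z^\alpha}\}$ we get $S_{10}=s_1\gamma$ and $S_{13}=s_2\gamma$. By \eqref{sum}, $S_{11}=1-2\gamma$, and so $\gamma\leq\unm$. Now \eqref{besse} gives
$$
\ricci(g)(X,X)=\unm-\unc S_{11}-\tfrac{x_3}{2x_1}S_{13}=\unc\big(1+2(1-u_1)\gamma\big).
$$
This is \eqref{R1} for $i=1$, and the case $i=2$ is symmetric.

Finally, let $X=Y=\overline{Z}$ with $|Z|=1$, and $\ell:=\la\Lambda Z,Z\ra$. By equivariance, \eqref{index} and \eqref{sum},
$$
S_{03}=\ell,\quad S_{11}=\tfrac{s_2}{s_1}(s_1-\ell),\quad S_{22}=\tfrac{s_1}{s_2}(s_2-\ell),\quad S_{33}=\big(\tfrac{1}{s_1s_2}-4\big)\ell.
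$$
Substituting $\unm=S_{03}+\unm(S_{11}+S_{22}+S_{33})$ in \eqref{besse}, we obtain
$$
\ricci(g)(X,X)=S_{03}+\unc S_{33}+\sum_{i=1}^2\frac{x_3^2}{4x_i^2}S_{ii}
=\frac{\ell+u_1^2(s_1-\ell)+u_2^2(s_2-\ell)}{4s_1s_2},
$$
which is \eqref{R3}.
\end{proof}

The same computation without the term $S_{i3}$ shows that the standard metric on $G_i/\pi_i(K)$ has Ricci operator $\unc I+\unm\cas_{\chi_i}$. It is therefore Einstein if and only if $\cas_{\chi_i}$ is scalar, as is well known from \cite{WZ85}.

\section{Casimir and Killing constants}\label{const}

We consider in this section the following condition, which will turn out to be necessary for the existence of an Einstein metric.

\begin{assum}\label{ass}
$\cas_{\chi_1}=\kappa_1I$, $\cas_{\chi_2}=\kappa_2I$ and $\Lambda=\lambda I$ for some $\kappa_1,\kappa_2,\lambda\in\RR$.
\end{assum}

This is equivalent to \eqref{struct}, with $a_i=\lambda/s_i$. Indeed, $\Lambda=\lambda I$ says that $\kil_{\pi_i(\kg)}=a_i\kil_{\ggo_i}|_{\pi_i(\kg)}$, and by \eqref{pos} and Proposition \ref{ric},
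\begin{equation}\label{range}
0\leq a_i<1,\qquad n_i\kappa_i=d(1-a_i),\qquad0<\kappa_i\leq\unm.
\end{equation}
If $\lambda=0$ then the compact Lie algebra $\kg$ is abelian. If $\lambda>0$ then $\kg$ is semisimple, and $s_1+s_2=1$ gives
\begin{equation}\label{sa}
\lambda=\tfrac{a_1a_2}{a_1+a_2},\qquad s_1=\tfrac{a_2}{a_1+a_2},\qquad s_2=\tfrac{a_1}{a_1+a_2}.
\end{equation}

The next inequality is not needed for the existence statements.

\begin{lemma}\label{CS}
Under Assumption \ref{ass}, $1-2\kappa_i\leq3(1-a_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
We fix $i$ and drop it from $\kappa_i$, $a_i$ and $n_i$. By \eqref{index} and $\sum_{\alpha,\beta}|[Z^\alpha,Z^\beta]|^2=\lambda d$, the skew-symmetric matrices $A_\alpha:=s_i^{-1/2}\ad Z^\alpha|_{\pg_i}$ satisfy
$$
\sum_\alpha A_\alpha^2=-\kappa I,\qquad\tr A_\alpha A_\beta^t=(1-a)\delta_{\alpha\beta},\qquad\sum_{\alpha,\beta}\|[A_\alpha,A_\beta]\|^2=da(1-a).
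$$
The tensor $R_{jklm}:=\sum_\alpha(A_\alpha)_{jk}(A_\alpha)_{lm}$ therefore has $\sum R_{jklm}^2=d(1-a)^2$. Expanding the commutators and applying Cauchy--Schwarz,
\begin{align*}
da(1-a)&=2\sum_{\alpha,\beta}\tr A_\alpha^2A_\beta^2-2\sum_{\alpha,\beta}\tr A_\alpha A_\beta A_\alpha A_\beta\\
&=2n\kappa^2-2\sum R_{jklm}R_{klmj}\;\leq\;2n\kappa^2+2d(1-a)^2.
\end{align*}
Dividing by $n\kappa=d(1-a)$ we get $a\leq2\kappa+2(1-a)$, as claimed.
\end{proof}

\section{Einstein metrics}\label{E-sec}

In this section, we prove Theorem \ref{main}. It is the union of Theorem \ref{E} and Propositions \ref{unst}, \ref{ab} and \ref{ss}, together with \eqref{range} and \eqref{sa}. Under Assumption \ref{ass}, we write
$$
\vp_i(u):=s_iu(1+2\kappa_i-2\kappa_iu),\qquad i=1,2.
$$

\begin{theorem}\label{E}
The metric $g=(x_1,x_2,x_3)$ is Einstein if and only if Assumption \ref{ass} holds and, for some $\rho\in\RR$,
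\begin{align}
\rho&=\vp_1(u_1)=\vp_2(u_2),\label{E1}\\
\rho&=\lambda+(s_1-\lambda)u_1^2+(s_2-\lambda)u_2^2.\label{E2}
\end{align}
\end{theorem}

\begin{remark}\label{deg}
The statement in \cite{Es2} formally allows $a_i=1$, that is, $n_i=0$. Then $\kappa_i$ is undefined, and $a_i<1$ is taken in \cite[Remark 4.2]{Es2}. This case does have to be excluded. If $n_2=0<n_1$, then $\Lambda=s_2I$, and \eqref{R1}, \eqref{R3} show that $u_1=1$ gives an Einstein metric whether or not $\cas_{\chi_1}$ is scalar. It is the bi-invariant metric on $G_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{E}]
The metric is Einstein if and only if the right-hand sides of \eqref{R1} and \eqref{R3} all equal $\rho I$ for some $\rho$. Under Assumption \ref{ass}, these conditions are \eqref{E1} and \eqref{E2}. So it suffices to show that they force the assumption.

If $u_1=1$, then $\rho=s_1$ by \eqref{R1}, and \eqref{R3} gives $u_2^2(s_2I-\Lambda)=0$, contrary to \eqref{pos}. Thus $u_1\neq1$, and likewise $u_2\neq1$. By \eqref{R1}, both Casimir operators are scalar.

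If $u_1^2+u_2^2=1$, then $\rho=s_1u_1^2+s_2u_2^2\geq\min\{s_1,s_2\}$ by \eqref{R3}. But $u_i<1$ and $\kappa_i\leq\unm$, so \eqref{R1} gives $\rho\leq s_iu_i(2-u_i)<s_i$ for both $i$, a contradiction. Hence the coefficient $1-u_1^2-u_2^2$ of $\Lambda$ in \eqref{R3} is nonzero, and $\Lambda$ is scalar.
\end{proof}

From now on, Assumption \ref{ass} is in force. Recall that a $G$-invariant Einstein metric $g$ is a critical point of the scalar curvature $\scalar$ on the space of $G$-invariant metrics with the same volume. It is called {\it unstable} (or $G$-unstable) if the Hessian at $g$ is positive on some $G$-invariant symmetric $2$-tensor which is trace-free and divergence-free.

\begin{lemma}\label{branch}
If $g$ is Einstein, then $4\kappa_iu_i<1+2\kappa_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
By \eqref{E1} and \eqref{E2}, $\vp_i(u_i)>\lambda+(s_i-\lambda)u_i^2$. Dividing by $s_i$, subtracting $1$ and dropping the index, we get
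$$
(u-1)(1-2\kappa u)>(1-a)(u^2-1).
$$
In particular $u\neq1$. If $u<1$, the claim follows from $\kappa\leq\unm$. If $u>1$, then by Lemma \ref{CS},
$$
1-2\kappa u>(1-a)(u+1)>2(1-a)\geq\unm(1-2\kappa),
$$
which is again the claim.
\end{proof}

\begin{proposition}\label{unst}
Every Einstein metric $g=(x_1,x_2,x_3)$ is unstable.
\end{proposition}

\begin{proof}
Taking traces in Proposition \ref{ric} and using $d(s_i-\lambda)=s_in_i\kappa_i$, we have for any metric in the family that
$$
4s_1s_2x_3\scalar=d\lambda+\sum_{i=1}^2n_is_i\big((1+2\kappa_i)u_i-\kappa_iu_i^2\big).
$$
The metrics $g_t:=(e^{t/n_1}x_1,e^{-t/n_2}x_2,x_3)$ all have the same volume, and their parameters are $e^{-t/n_1}u_1$ and $e^{t/n_2}u_2$. By Lemma \ref{branch},
$$
4s_1s_2x_3\,\frac{d^2}{dt^2}\Big|_{0}\scalar(g_t)=\sum_{i=1}^2\frac{s_iu_i}{n_i}\,(1+2\kappa_i-4\kappa_iu_i)>0.
$$

The tensor $T:=\frac{d}{dt}|_0\,g_t$ is trace-free, and it remains to check that its divergence vanishes. The Levi-Civita connection is given by $g$-skew-symmetric operators $N_X$ on $\pg$ such that $g(N_XX,Y)=g([Y,X]_\pg,X)$ (see \cite[Chapter X, \S3]{KN}). For $X\in\pg_k$ this equals $x_k\la[Y,X],X\ra=0$, so $N_XX=0$. As $T(X,\cdot)$ is a multiple of $g(X,\cdot)$, it follows that
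$$
(\nabla_XT)(X,Y)=-T(N_XX,Y)-T(X,N_XY)=0.
$$
Summing over $g$-orthonormal bases of the $\pg_k$ concludes the proof.
\end{proof}

\subsection{$K$ abelian}
Here $\lambda=0$.

\begin{proposition}\label{ab}
If $K$ is abelian, then the system \eqref{E1}, \eqref{E2} has exactly one solution with $u_1,u_2>0$.
\end{proposition}

\begin{proof}
Any such solution has $s_i(1+2\kappa_i)u_i(1-u_i)=\rho-s_iu_i^2>0$, so $u_i<1$. Since $\kappa_i\leq\unm$, the map $\vp_i:[0,1]\to[0,s_i]$ is an increasing homeomorphism. Let $v_i$ be its inverse. Then \eqref{E1} says that $u_i=v_i(\rho)$ with $0<\rho<\min\{s_1,s_2\}$, and \eqref{E2}, divided by $\rho$, becomes
$$
\sum_{i=1}^2\frac{v_i(\rho)}{1+2\kappa_i-2\kappa_iv_i(\rho)}=1.
$$
The left-hand side is continuous and strictly increasing on $[0,\min\{s_1,s_2\}]$. It vanishes at $0$ and exceeds $1$ at the other endpoint, where one of its two terms equals $1$. So it takes the value $1$ exactly once.
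\end{proof}

\subsection{$K$ semisimple}
Here $\lambda>0$. Consider the polynomials
\begin{equation}\label{fh}
f(u):=\frac{\vp_2(u)-\lambda-(s_2-\lambda)u^2}{s_1-\lambda},\qquad
h(u):=\frac{\vp_2(u)+2\kappa_1s_1f(u)}{s_1(1+2\kappa_1)}.
\end{equation}
Both are quadratic with negative leading coefficient, so
$$
P:=h^2-f
$$
has degree four. By \eqref{range} and \eqref{sa}, it depends only on $n_1,n_2,d,a_1,a_2$.

\begin{proposition}\label{ss}
If $K$ is semisimple, then $u\mapsto(u_1,u_2)=(h(u),u)$ is a bijection from the set of real roots of $P$ onto the set of Einstein metrics $(x_1,x_2,x_3)$ up to scaling.
\end{proposition}

\begin{proof}
Put $\rho=\vp_2(u_2)$. Then \eqref{E2} is equivalent to $u_1^2=f(u_2)$, and given this, $\vp_1(u_1)=\rho$ is equivalent to $u_1=h(u_2)$. So the real solutions of the system are exactly the pairs $(h(u),u)$ with $P(u)=0$. For each of them, $\rho\geq\lambda>0$ by \eqref{E2}. Since $\vp_i\leq0$ on $(-\infty,0]$, it follows from \eqref{E1} that $u_1,u_2>0$.
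\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
The quartic of \cite[\S4.2]{Es2} is $p(x)=r(x)^2+B^2Hx^2q(x)$, where
\begin{gather*}
B=c_1(2\kappa_1+1),\qquad H=-(1-c_1\lambda)(c_1-1)^2,\\
q(x)=(c_1x-1)\big((c_1-1)(2\kappa_2+1)-c_1\lambda(c_1x+1)\big),\\
r(x)=H\big(2\kappa_2-c_1(2\kappa_2+1)x\big)+2(c_1-1)\kappa_1q(x).
\end{gather*}
Substituting $u=s_1/x$ in \eqref{fh} gives $f(u)=-\frac{s_2^2q(x)}{Hx^2}$ and $h(u)=-\frac{s_2r(x)}{BHx^2}$. Hence
$$
p(x)=(BH/s_2)^2\,x^4P(s_1/x).
$$
As $\deg P=4$ and $P(0)>0$, the real roots of $p$ and $P$ correspond to each other. Proposition \ref{ss} therefore proves the criterion for the polynomial $p$ itself.
\end{remark}

\begin{corollary}\label{two}
On any aligned space $M=G_1\times G_2/K$, at most two metrics $(x_1,x_2,x_3)$ are Einstein, up to scaling.
\end{corollary}

\begin{proof}
By Theorem \ref{E} we may suppose that Assumption \ref{ass} holds. By Lemma \ref{branch}, $u_i$ lies in the interval $(0,\frac{1+2\kappa_i}{4\kappa_i})$, on which $\vp_i$ is strictly increasing and concave. The inverse $v_i$ of $\vp_i$ on this interval is positive, strictly increasing and convex. A solution is thus determined by $\rho$, which must be a zero of the strictly convex function $\lambda-\rho+\sum_i(s_i-\lambda)v_i(\rho)^2$.
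\end{proof}

\begin{example}
The space $M^{29}=\SU(5)\times\SU(4)/\Spe(2)$ has $a_1=\tfrac{3}{10}$, $a_2=\tfrac34$ and $\kappa_1=\kappa_2=\unm$, so
$$
f(u)=\tfrac17(1-u)(5u-3),\qquad h(u)=\tfrac15u(2-u)+\unm f(u).
$$
A real root of $P$ has $f\geq0$, so it lies in $[\tfrac35,1]$. On this interval $f\leq\tfrac1{35}$ and $h\geq\tfrac16+\unm f$, whence $P\geq\tfrac1{36}-\tfrac56f>0$. Thus no metric $(x_1,x_2,x_3)$ on $M^{29}$ is Einstein, as was found in \cite[\S4.2]{Es2} by computing the discriminant and other invariants of $p$.
\end{example}

\end{document}
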